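# Neighborhood Information Does Not Improve the Optimal Price of Anarchy in Distributed Resource Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Utility design steers a multiagent system by choosing the payoffs that its agents maximize. Paccagnan, Chandan and Marden showed that a linear program gives the best price of anarchy when the payoff of each resource is set without knowledge of the rest of the system. We ask what is gained if each resource first inspects everything within $k$ hops, with unlimited computation. In the worst case over large systems, nothing is gained. For every nondecreasing sublinear welfare function, no deterministic anonymous mechanism improves asymptotically on that linear program, even if $k$ grows like $\sqrt{\log n/\log\log n}$ with the number $n$ of agents. The same holds for taxes in congestion games. The restriction on $k$ cannot be dropped: for concave welfare and for polynomial latencies, radius $O(\log n)$ comes arbitrarily close to the NP-hardness threshold. The proof hides a worst-case game inside a cluster-tree construction and uses market-clearing prices to keep it at an exact pure Nash equilibrium.

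## I. Introduction

Sensor networks, vehicle fleets and communication systems consist of many decision makers, each of which sees only a small part of the whole. The central task in controlling them is to turn this limited information into good collective performance. *Game design* does so by assigning utility functions to the agents and letting a learning rule drive them to an equilibrium. A design is judged by its *price of anarchy*, the worst ratio between equilibrium performance and optimal performance.

For resource allocation, [1] solved the design problem in its most austere form, where the utility attached to a resource may depend on that resource alone. The optimal price of anarchy is then the value of a linear program. Real systems can do more. Before play begins, a resource can learn who may use it, what alternatives those agents have, how contested the alternatives are, and so on. This raises the question of whether the value in [1] is a limit of local design, or only of one narrow kind of local design. We show that it persists for every fixed amount of such exploration.

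**Related Works.** The two extremes are well understood. Without neighborhood information, optimal utilities are known for covering problems [3], for general welfare functions [1], [2], and for taxes in congestion games [4]. With knowledge of the whole instance, better taxes exist [5], [6], and they reach the best ratio achievable in polynomial time unless P = NP [7]. For affine latencies the two guarantees are $2.012$ and $2$; for degree six they are $967.5$ and $877$. For concave sublinear welfare, the polynomial-time threshold is the Poisson concavity ratio, which can exceed the optimal price of anarchy of [1], as observed in [8]. We know of no earlier characterization between these extremes. The works [9], [10] study a different restriction, on what agents can observe.

Our construction builds on the cluster trees of Kuhn, Moscibroda and Wattenhofer [11] (see also [12]) and on covering arguments going back to Angluin [13]. Such tools bound what can be computed in few rounds, and indistinguishability has been applied to the convergence time of games in [14]. They do not directly bound a price of anarchy, since an equilibrium may result from arbitrarily many rounds of play.

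**Contributions.**

1. Arbitrary non-additive, agent-specific utilities that depend on an agent's own resources do not improve on the linear program of [1] (Theorem 1).
2. Our main result is that, for $k$ up to order $\sqrt{\log n/\log\log n}$, the optimal price of anarchy at radius $k$ converges to the same limit as at radius zero. This holds for welfare maximization (Theorem 2) and for taxes (Theorem 3). Both follow from one embedding result (Theorem 4), which assumes no sign, monotonicity or continuity of the designed utilities.
3. At radius $O(\log n)$, the guarantees of the best centralized polynomial-time algorithms become available (Theorem 5).

**Organization.** Section II gives the model. Section III describes worst-case instances at radius zero and why they do not suffice. Sections IV and V treat small and logarithmic radius. Proofs are in the Appendix.

**Notation.** We write $[n]=\{1,\dots,n\}$. Poisson and binomial random variables are denoted by $\mathrm{Poi}$ and $\mathrm{Bin}$, and are independent when they appear together.

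## II. Model and performance metrics

### A. Problem formulation

An *instance* has finitely many agents and resources. Resource $r$ has a value $v_r\ge0$, and agent $i$ has a nonempty family $\mathcal A_i$ of sets of resources, its actions. In an allocation $\mathbf a=(\mathbf a_i)$, the *load* $|\mathbf a|_r$ is the number of agents that use $r$. The objective is to maximize a welfare or to minimize a cost,

$$W(\mathbf a)=\sum_r v_r\,w(|\mathbf a|_r),\qquad C(\mathbf a)=\sum_r v_r\,c(|\mathbf a|_r).$$

Throughout, $w$ and $c$ are nondecreasing, vanish at $0$, and equal $1$ at $1$.

**Example 1 (Vehicle-target assignment).** If each vehicle succeeds with probability $p\in(0,1]$, then $w(j)=(1-(1-p)^j)/p$.

**Example 2 (Polynomial congestion).** If each user of a resource with load $j$ suffers latency $j^D$, with $D\in\mathbb N$, then $c(j)=j^{D+1}$.

### B. Utility design at radius $k$ and the price of anarchy

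As in [1], the designer chooses functions $f_r:\mathbb N\to\mathbb R$, and agent $i$ maximizes

$$U_i(\mathbf a)=\sum_{r\in\mathbf a_i}f_r(|\mathbf a|_r).$$

In the cost setting, $-f_r$ is latency plus tax. An *equilibrium* is a pure Nash equilibrium. One always exists [15].

An agent *reaches* the resources that appear in its actions. Two agents are neighbors if they reach a common resource.

**Definition 1.** The $0$-view of a resource $r$ is its value. For $k\ge1$, its *$k$-view* is the instance formed by all agents within distance $k-1$ of an agent that reaches $r$, together with their complete action sets and the resources they reach, with $r$ marked. A *radius-$k$ mechanism* is any map $\mathcal F$ from isomorphism classes of $k$-views to functions $\mathbb N\to\mathbb R$. It sets $f_r=\mathcal F(\text{$k$-view of }r)$.

A mechanism is thus deterministic and anonymous. It need not be computable, and it may depend on the objective and on the bound $n$ on the number of agents. The mechanisms of [1] have radius zero. Define

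$$P(k,n)=\sup_{\mathcal F}\ \inf\frac{W(\mathbf a^{\rm ne})}{\max W},\qquad Q(k,n)=\inf_{\mathcal F}\ \sup\frac{C(\mathbf a^{\rm ne})}{\min C}.$$

Here $\mathcal F$ has radius $k$. The inner operations range over instances with at most $n$ agents and positive optimum, and over their equilibria $\mathbf a^{\rm ne}$.

Let $\mathcal I_n$ be the set of nonnegative integer triples $(a,x,b)$ with $1\le a+x+b\le n$. The programs of [1, Theorem 4] and [4, Theorem 1], written with their redundant constraints included, are

$$\frac1{P_n}=\min_{f,\mu}\big\{\mu:\ w(b+x)+af(a+x)-bf(a+x+1)\le\mu\,w(a+x)\ \ \forall (a,x,b)\in\mathcal I_n\big\},\tag1$$

$$\frac1{Q_n}=\max_{f,\rho}\big\{\rho:\ c(b+x)-af(a+x)+bf(a+x+1)\ge\rho\,c(a+x)\ \ \forall (a,x,b)\in\mathcal I_n\big\}.\tag2$$

Terms with a zero coefficient are omitted. The radius-zero mechanism $f_r=v_rf$ attains these values, so $P(k,n)\ge P_n$ and $Q(k,n)\le Q_n$. The sequences are monotone, and we write $P_n\downarrow P_\infty$ and $Q_n\uparrow Q_\infty$.

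## III. Balanced gadgets and their limitations

A *gadget* $\Gamma$ is a finite multiset of triples $(a,x,b)$. Each triple describes a resource in a game where agents choose between a *home* action and an *away* action. The resource has $a$ home-only users, $x$ users in both actions, and $b$ away-only users. With sums over the triples of $\Gamma$, put

$$w_{\rm home}=\sum w(a+x),\qquad w_{\rm away}=\sum w(b+x),\qquad u(\Gamma,f)=\sum(a+x)f(a+x).$$

Define $c_{\rm home}$ and $c_{\rm away}$ likewise. We require $\sum(a+x)>0$ and $\sum(b+x)>0$. The gadget is *stable for $f$* if

$$\sum\big[\,bf(a+x+1)-af(a+x)\,\big]\le0 .$$

It is *balanced* if

$$\sum_{a+x=j}a=\sum_{a+x=j-1}b\qquad\text{for all }j\ge1.\tag3$$

A balanced gadget is stable for every $f$. One affine instance that defeats all local taxes at once was noted in [4]. Duality shows that this is a general phenomenon.

**Theorem 1 (Non-additive utilities).** Let $1\le\mu<1/P_n$.

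i) Some balanced gadget with triples in $\mathcal I_n$ has $w_{\rm away}>\mu\,w_{\rm home}$.

ii) Let each agent's utility be any function of its action set, its chosen action, and the value and number of other users of each resource it reaches. Assume only that this function is invariant under renaming resources. Then some $n$-agent instance has an equilibrium of welfare less than $\max W/\mu$.

For $1\le\mu<Q_n$, the same statements hold for costs, with $c_{\rm home}>\mu\,c_{\rm away}$ and an equilibrium of cost more than $\mu\min C$.

This argument stops at radius zero. A $1$-view already shows how many agents reach a resource, so a mechanism can distinguish different triples and assign them different functions. To go further, we must erase every local trace of the triples without changing the efficiency of the equilibrium.

## IV. Characterizing the price of anarchy at small radius

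### A. The radius does not matter

**Theorem 2 (Welfare).** Suppose $w(j)/j\to0$. For every $\varepsilon>0$ there is a constant $K$ such that, for all $k\ge1$ and $n\ge2^{Kk^2\log(k+1)}$,

$$P_\infty\le P(k,n)\le P_\infty+\varepsilon .$$

**Theorem 3 (Taxes).** Suppose $c(j)/j\to\infty$. For every $\mu<Q_\infty$ there is a constant $K$ such that, for all $k\ge1$ and $n\ge2^{Kk^2\log(k+1)}$,

$$\mu\le Q(k,n)\le Q_\infty .$$

In particular, $P(k,n)\to P_\infty$ and $Q(k,n)\to Q_\infty$ whenever $k=o(\sqrt{\log n/\log\log n})$. Neither concavity of $w$ nor convexity of $c$ is required. The bad instances have unit values, and the sizes of their actions are bounded independently of $k$ and $n$.

### B. The embedding theorem

Both results follow from a statement that does not mention the objective.

**Theorem 4 (Embedding).** Fix a finite family of gadgets and a finite set $S\subset\mathbb N$. There is a constant $B$, and for every $\delta>0$ a constant $K$, with the following property.

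For every $k\ge1$ and every radius-$k$ mechanism there is a function $f:\mathbb N\to\mathbb R$ such that, whenever a gadget $\Gamma$ of the family is stable for $f$ and $s\in S$ satisfies $sf(1)\le u(\Gamma,f)$, there is a unit-value instance with at most $2^{Kk^2\log(k+1)}$ agents, an equilibrium $\mathbf a^{\rm ne}$ and an allocation $\mathbf a'$ as follows. There are $m_1$ *settled* agents, $m_2$ *diverted* agents, and at most $\delta m$ *auxiliary* agents, where $m=m_1+m_2\ge1$.

i) For each triple $(a,x,b)$ of $\Gamma$ there are $m_1$ resources on which the settled agents place load $a+x$ in $\mathbf a^{\rm ne}$ and load $b+x$ in $\mathbf a'$. The settled agents use no other resources.

ii) In $\mathbf a^{\rm ne}$, every other agent uses between $1$ and $B$ resources. All of these lie in one set of at most $\delta m$ resources, disjoint from those in i).

iii) In $\mathbf a'$, each diverted agent uses $s$ resources that no other settled or diverted agent uses. The auxiliary agents use one resource each, and these resources are distinct.

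So a mechanism has only two choices. It can leave agents in the bad equilibrium of the gadget, or it can divert them to a negligible set of overcrowded resources.

### C. Outline of proof

**Hiding the gadgets.** We surround them with *padding*, consisting of few agents and few resources but many actions. The padding is a cluster tree, and it gives all gadget resources the same $k$-view. The mechanism must therefore assign them one function $f$.

**Agents drawn to the padding.** The mechanism also chooses the utilities of the padding, and may use them to draw agents out of the gadgets. We first compute an equilibrium in which "joining a gadget" is an abstract option. Only then do we attach gadgets, to the agents that chose this option. This rewiring changes no view.

**Padding agents drawn to the gadgets.** Padding agents must reach the gadget resources, and a single intruder could unravel the equilibrium. We introduce a market for access to the resources that share this view. Its clearing prices guarantee each such agent at least what any gadget could offer it.

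**Removing short cycles.** A lift to high girth turns the construction into a proper instance in which the views coincide exactly.

## V. Improving the price of anarchy at logarithmic radius

For concave $w$, extended piecewise linearly, the Poisson concavity ratio is $\alpha_w=\inf_{x>0}\mathbb E\,w(\mathrm{Poi}(x))/w(x)$. If $w$ is also sublinear, approximating $\max W$ within a better constant is NP-hard [8]. In Example 2, the corresponding threshold is the Bell number $\mathsf B_{D+1}$ [7].

**Theorem 5 (Logarithmic radius).** Let $0<\varepsilon<1$ and $k\ge3\lceil(4/\varepsilon)\ln(2n/\varepsilon)\rceil+2$.

i) If $w$ is concave, then $P(k,n)\ge(1-\varepsilon)\alpha_w$.

ii) If $c(j)=j^{D+1}$, then $Q(k,n)\le(1-\varepsilon)^{-(D+1)}\mathsf B_{D+1}$.

The utilities in this theorem follow the recursion of Paccagnan and Gairing [7]. We compute their parameters locally by averaging over random decompositions, as is done for linear programs in [11].

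**Example 1 revisited.** Take $p=1/2$. Consider the gadget containing the triple $(j,0,b_j)$ with the multiplicities below.

| $j$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $b_j$ | 1 | 1 | 2 | 2 | 2 | 2 | 2 | 0 |
| multiplicity | 630 | 630 | 315 | 210 | 105 | 42 | 14 | 4 |

It is balanced, with $w_{\rm home}=1783.75$ and $w_{\rm away}=2289$. Summing the constraints of (1) over its triples gives $P_\infty<0.780$. On the other hand, $\alpha_w=2(1-e^{-1/2})>0.786$ by [8]. Logarithmic radius is therefore strictly better than every fixed radius.

**Example 2 revisited.** The first row below contains the values of (2) computed in [4]. By Theorem 3, they are now the limit for every fixed radius.

| Degree $D$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| Optimum at any fixed radius | 2.012 | 5.101 | 15.551 | 55.452 | 220.401 | 967.533 |
| Approached at radius $O(\log n)$ | 2 | 5 | 15 | 52 | 203 | 877 |

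## VI. Conclusions

The linear programs of [1] and [4] were derived for designs that ignore the surrounding system. We have shown that they give the optimal worst-case guarantee for every anonymous design that explores a bounded neighborhood. The remaining gap to centralized polynomial-time algorithms closes at logarithmic radius, and no fixed radius recovers any part of it.

Our lower bounds do not cover mechanisms that use identifiers, private randomness or the current actions of distant agents. They also leave open welfare functions of linear growth, and radii between $\sqrt{\log n/\log\log n}$ and $\log n$.

## Appendix

### A. Proof of Theorem 1

**Claim i).** The dual of (1) maximizes $\sum\theta(a,x,b)\,w(b+x)$ over weights $\theta\ge0$ on $\mathcal I_n$. Its constraints are $\sum\theta(a,x,b)\,w(a+x)=1$ and the $\theta$-weighted version of (3). It is feasible, using $\theta(0,1,0)=1$, and bounded, so its value is $1/P_n$.

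The equations (3) have integer coefficients, so rational points are dense in the cone they define. Approximating an optimal $\theta$ and clearing denominators gives the gadget.

The dual of (2) minimizes $\sum\theta\,c(b+x)$ subject to $\sum\theta\,c(a+x)=1$ and (3). The same argument applies. In both cases, (3) ensures that $\sum(a+x)$ and $\sum(b+x)$ are positive.

**Claim ii).** We use the ring construction of [1]. For each triple of the gadget, create unit-value resources indexed by $\mathbb Z_n$. Agent $i$ has resources $i+1,\dots,i+a$ only in its home action, the next $x$ in both actions, and the next $b$ only in its away action. The all-home and all-away allocations have welfare $n\,w_{\rm home}$ and $n\,w_{\rm away}$, and similarly for costs.

Suppose all other agents play home. By (3), for every $j$, agent $i$ has equally many home-only and away-only resources with $j-1$ other users. Hence some renaming of resources exchanges its two actions and preserves everything else it observes. The agent is indifferent, so all-home is an equilibrium. ∎

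### B. Proof of Theorem 2

Only the upper bound needs proof, and we may assume $P_\infty+\varepsilon<1$. Put $\mu=1/(P_\infty+\varepsilon/2)$ and choose $n_0$ with $\mu<1/P_{n_0}$. Take a balanced gadget $\Gamma$ from Theorem 1 with triples in $\mathcal I_{n_0}$. Repeat its triples until $w_{\rm away}\ge\mu(w_{\rm home}+1)$.

For $j\in[n_0]$, obtain $\Gamma_j$ from $\Gamma$ by replacing each triple having $a+x>j$ with $(j,0,b+x)$, and then adding one triple $(1,0,0)$. Let $\Gamma_0$ consist of one triple $(1,0,0)$ and $\lceil\mu\rceil$ triples $(0,0,1)$. Every $\Gamma_j$ satisfies

$$w_{\rm away}\ge\mu\,w_{\rm home}\ge1 .$$

Apply Theorem 4 to $\Gamma_0,\dots,\Gamma_{n_0}$ with $S=\{1\}$. We check that its hypothesis holds for every $f$.

- If $f(1)\le0$, then $\Gamma_0$ is stable and $u(\Gamma_0,f)=f(1)$.
- Otherwise, let $j\le n_0$ be maximal with $f(1),\dots,f(j)>0$. In the stability sum of $\Gamma_j$, the coefficients of $f(1),\dots,f(j)$ are nonpositive. Indeed, they vanish for $\Gamma$, and the modification only adds home-only users at those levels. The remaining term is a nonnegative multiple of $f(j+1)$. Either $f(j+1)\le0$, or $j=n_0$ and the multiple is zero. So $\Gamma_j$ is stable. All terms of $u(\Gamma_j,f)$ are nonnegative and one equals $f(1)$, so $u(\Gamma_j,f)\ge f(1)$.

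By sublinearity, there is $C_0>0$ with $w(j)\le\varepsilon j/(8B)+C_0$ for all $j$. Take $\delta\le\min\{1,\varepsilon/(4C_0)\}$. The resources in part ii) of Theorem 4 carry total load at most $2Bm$, so their welfare is at most $\varepsilon m/2$. For the chosen gadget,

$$W(\mathbf a^{\rm ne})\le m_1w_{\rm home}+\frac{\varepsilon m}{2},\qquad W(\mathbf a')\ge m_1w_{\rm away}+m_2\ge\max\{\mu m_1w_{\rm home},\,m\}.$$

The ratio is at most $1/\mu+\varepsilon/2=P_\infty+\varepsilon$. ∎

### C. Proof of Theorem 3

We may assume $\mu\ge1$. Choose $n_0$ and $\mu'$ with $\mu<\mu'<Q_{n_0}$, and a balanced gadget $\Gamma$ with triples in $\mathcal I_{n_0}$ and $c_{\rm home}\ge\mu'c_{\rm away}$.

Put $L=n_0+\lceil\mu'\rceil$. For $0\le j\le n_0$, let $\Gamma_j$ consist of one triple $(j,0,1)$ and $L-j$ triples $(1,0,0)$. These gadgets also satisfy $c_{\rm home}\ge\mu'c_{\rm away}$. Apply Theorem 4 to $\Gamma,\Gamma_0,\dots,\Gamma_{n_0}$ with $S=\{1,s^\star\}$, where $s^\star=L^{n_0}\sum_\Gamma(a+x)$.

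Write $g=-f$. We need a stable gadget with $-u\le s\,g(1)$. Note that $\Gamma_j$ is stable exactly when $-u(\Gamma_j,f)\le g(j+1)$.

- If $g(1)\le0$, use $\Gamma_0$ and $s=1$, since $-u=Lg(1)\le g(1)$.
- If $g(1)>0$ and $g(j+1)>L^jg(1)$ for some $j\in[n_0]$, take the least such $j$. Then $-u(\Gamma_j,f)\le L^jg(1)$, so $\Gamma_j$ and $s=s^\star$ work.
- Otherwise $g(j)\le L^{n_0}g(1)$ for all $j\le n_0$, and $\Gamma$ and $s=s^\star$ work.

By superlinearity, there is $C_0>0$ with $c(j)\ge\mu's^\star j-C_0$ for all $j$. For the chosen gadget, put $X=m_1c_{\rm away}+sm_2$, so that $X\ge m$. Parts i) and ii) of Theorem 4 give

$$C(\mathbf a^{\rm ne})\ge m_1c_{\rm home}+\mu's^\star m_2-C_0\delta m\ge(\mu'-C_0\delta)X .$$

In $\mathbf a'$, the settled and diverted agents create loads of at most $n_0$ and cost $X$. Each auxiliary agent adds at most $c(n_0+1)$. Hence $C(\mathbf a')\le(1+\delta\,c(n_0+1))X$. For small $\delta$, the ratio is at least $\mu$. ∎

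### D. Proof of Theorem 4

Assume $\delta\le1$ and put $h=2k$. Lemmas 1 and 2 are stated and proved after Step 6.

**Step 1: diagrams and colors.** A *template* is a finite set of *positions* together with a family of subsets, its actions. We use two kinds.

- Each gadget gives a template with a home and an away action. For each triple, it has $a$ home-only, $x$ shared and $b$ away-only positions.
- Each $s\in S\cup\{1\}$ gives a *spare* template, with $s$ positions and one action containing all of them.

Let $\Pi$ be the disjoint union of all position sets and $B=|\Pi|$. Let $J$ be the largest value of $a+x$ in the family.

A *diagram* consists of agents, resources and *bundles*. A bundle has a template, an agent as its owner, and one *slot* per position. Each slot is filled by a resource. A resource may fill several slots of the same owner; if this never happens, the diagram is *simple*.

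In an allocation, each agent uses one action of one of its bundles. The load of a resource is the number of used slots it fills. A slot filled by $r$ is *worth* $f_r(\text{load})$ if it is used, and $f_r(\text{load}+1)$ otherwise. The worth of an action is the total worth of its slots. An allocation is *stable* if every agent uses an action of maximum worth. A simple diagram is a unit-value instance, and its stable allocations are its equilibria.

Define colors recursively.

- For an agent or resource $v$, the color $\chi_0(v)$ records which of the two it is.
- The color $\chi_\ell$ of a bundle records its template, the color $\chi_\ell$ of its owner, and the color $\chi_\ell$ of the resource in each position.
- The color $\chi_{\ell+1}(v)$ records $\chi_\ell(v)$ and the multiset of pairs (role of $v$, color $\chi_\ell$ of the bundle) over all incidences of $v$. A role is "owner" or a position.

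By Lemma 1, every diagram lifts to a simple one in which the $k$-view of $r$ is a fixed function $V(\chi_h(r))$. Accordingly, in every diagram we set $f_r=\mathcal F(V(\chi_h(r)))$.

**Step 2: the skeleton.** Put $d=J+1$. Let $\beta$ be the least multiple of $2B$ that is at least $6B^2(h+1)/\delta$, and put $M=dB\beta^{2h+3}$.

A *word* is a sequence of at most $h+1$ letters from $\{0,\dots,h\}$ in which no letter exceeds its predecessor by exactly one. For each word $\sigma$, create a cluster $A_\sigma$ of agents and a cluster $R_\sigma$ of resources. If $|\sigma|$ is even, their sizes are $M\beta^{-|\sigma|}$ and $2BM\beta^{-|\sigma|}$, respectively. If $|\sigma|$ is odd, the two sizes are interchanged.

For each word $\sigma\gamma$ with last letter $\gamma$, *link* $A_\sigma$ with $R_{\sigma\gamma}$, and $R_\sigma$ with $A_{\sigma\gamma}$. Each of these links has *rank* $\gamma$ at its $\sigma$ end and rank $\gamma+1$ at its $\sigma\gamma$ end. A link consists of bundles owned by its agents and filled by its resources, with the following regularity:

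- an agent at an end of rank $\gamma$ owns $d\beta^\gamma$ bundles of each template;
- a resource at an end of rank $\gamma$ fills each position in $d\beta^\gamma$ bundles.

To realize a link with ranks $\gamma$ at the agent end and $\gamma'$ at the resource end, split its clusters into equally many *blocks*. Each block has agents $\mathbb Z_B\times[d\beta^{\gamma'}]$ and resources $\mathbb Z_B\times[d\beta^{\gamma}]$; the cluster sizes permit this. Identify $\Pi$ with $\mathbb Z_B$. For each template and each $y\in[d\beta^\gamma]$, agent $(i,\cdot)$ owns a bundle whose position $\pi$ is filled by $(\pi+i,y)$. The resulting simple diagram is the *skeleton*.

The $M$ agents of $A_\varnothing$ and the $2BM$ resources of $R_\varnothing$ are called *root* agents and resources. All others are *light*, and their total number is at most

$$(1+2B)M\sum_{i\ge1}\Big(\frac{h+1}{\beta}\Big)^i\le\frac{\delta M}{B}.\tag4$$

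The agents in $A_0,\dots,A_h$ are *gates*. A bundle filled by root resources is *open*. An open slot has *type* $(\gamma,\pi)$ if its position is $\pi$ and its owner lies in $A_\gamma$. When the owner is a root agent, we take $\gamma=0$. Let $\Theta$ be the set of types. Each root resource fills exactly $d\beta^\gamma$ slots of type $(\gamma,\pi)$, which we call its *quota*.

We modify disjoint copies of the skeleton by two operations.

- *Exchange.* A root agent gives a bundle filled from $R_0$ to an agent of $A_0$. In return it receives an open bundle of the same template.
- *Refilling.* Root resources are reassigned to open slots in any way that meets all quotas.

By Lemma 2, these operations change no color $\chi_h$ of an agent or resource, and hence no $f_r$. All root resources have the same function, and this is the function $f$ of the theorem. It does not depend on the choice of $\Gamma$ and $s$, which we now fix. Write $u=u(\Gamma,f)$.

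Give each root agent a *partner* in $A_0$. Do this so that each partner serves $\beta/(2B)$ root agents, lying in different blocks of the link between $A_\varnothing$ and $R_0$. This is possible because the link has $\beta^{2h+2}$ blocks.

Every root agent now exchanges one spare bundle of size $s$ with its partner. By the choice of partners, it remains true that no light resource fills two slots of the same owner.

**Step 3: prices.** Let $f^\star=\max_{j\le J+1}f(j)$, attained at $j=t$. Define $\hat f(j)=f^\star$ for $j\le t$, and $\hat f(j)=f(j)$ for $j>t$. Then $\hat f\ge f$, with equality for $j\ge t$. Put $\Psi(j)=\sum_{i\le j}\hat f(i)$.

A *plan* $z$ assigns one option to each agent of the modified skeleton:

- any agent may use an action of one of its non-open bundles;
- a gate may instead *reserve* an action of any template;
- a root agent may instead *settle*.

Define

$$\Phi(z)=\sum_{r\ \rm light}\ \sum_{i=1}^{\text{load of }r}f_r(i)+u\cdot\#\{\text{agents that settle}\}.$$

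Let $\nu(z)\in\mathbb Z^\Theta$ count, in coordinate $(\gamma,\pi)$, the gates of $A_\gamma$ whose reserved action contains $\pi$.

A *pattern* is a nonzero vector $\nu\in\mathbb Z_{\ge0}^\Theta$ whose coordinates are at most the quotas. Write $|\nu|$ for the sum of its coordinates. Consider the linear program

$$\max_{\xi,\eta\ge0}\ \sum_z\xi_z\Phi(z)+\sum_\nu\eta_\nu\Psi(|\nu|)\quad\text{s.t.}\quad\sum_z\xi_z=1,\qquad\sum_\nu\eta_\nu\,\nu=\sum_z\xi_z\,\nu(z).\tag5$$

It is feasible and bounded.

A pattern with $|\nu|<t$ has $\Psi(|\nu|)=f^\star|\nu|$. It can be replaced, with no change in the objective, by a nonnegative combination of patterns having a single nonzero coordinate equal to $t$. These are patterns because $t\le d$. So (5) has a basic optimal solution supported on patterns with $|\nu|\ge t$. Fix one. By Cramer's rule, its entries have a common denominator

$$q\le(|\Theta|+1)!\,M^{|\Theta|+1}.\tag6$$

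An optimal dual solution gives prices $p\in\mathbb R^\Theta$ with two properties. First, $\Psi(|\nu|)\le p\cdot\nu$ for all patterns, with equality if $\eta_\nu>0$. Second, every plan with $\xi_z>0$ maximizes $\Phi(z)+p\cdot\nu(z)$.

Let $\nu$ be zero or satisfy $\eta_\nu>0$. Changing coordinate $\kappa$ by one in the first property gives

$$f(|\nu|)=\hat f(|\nu|)\ge p_\kappa\qquad\text{if }\nu_\kappa>0,\tag7$$

$$f(|\nu|+1)\le\hat f(|\nu|+1)\le p_\kappa\qquad\text{if }\nu_\kappa\text{ is below its quota}.\tag8$$

Taking $\nu=0$ in (8) gives

$$p_\kappa\ge f^\star\qquad\text{for all }\kappa\in\Theta.\tag9$$

Now consider the *plan game*. A non-open action pays its worth, settling pays $u$, and a reservation of action $\alpha$ by a gate in $A_\gamma$ pays $\sum_{\pi\in\alpha}p_{(\gamma,\pi)}$. No light resource fills two slots of one owner, so $\Phi(z)+p\cdot\nu(z)$ is an exact potential of this game [15]. By the second property, every plan with $\xi_z>0$ is an equilibrium of the plan game.

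**Step 4: wiring.** Take $q$ copies of the modified skeleton, of which $q\xi_z$ follow plan $z$. Each agent that settles exchanges one bundle of the template of $\Gamma$ with its partner. The bundle it gives away is unused.

Every gate still has at least half of its original open bundles of each template. A gate that made a reservation uses the reserved action in one of them. A settled agent uses the home action of its new open bundle. The other agents follow their plans.

Refill the open slots as follows, using disjoint sets of root resources in a), b) and c).

a) Fill the slots used by gates with $q\eta_\nu$ resources for each pattern $\nu$. Each such resource fills $\nu_\kappa$ used slots of type $\kappa$. The counts agree by (5).

b) For each settled agent and each triple of $\Gamma$, let one new resource fill the $a+x+b$ corresponding slots of its open gadget bundle.

c) Fill the open spare bundle of each root agent with $s$ new resources.

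By (4), part a) needs at most $\delta qM$ resources. Parts b) and c) together need at most $BqM$. So the $2BqM$ root resources suffice, and no quota is exceeded.

All remaining open slots are unused. Fill them arbitrarily so that every quota is met. This is possible because exchanges preserve the number of open slots of each type.

**Step 5: stability.** Light resources have the loads prescribed by the plans. So no agent has a non-open action worth more than its plan payoff, except possibly in the bundles that partners received in Step 4. This settles the light agents that are not gates.

*Root agents.* The plan payoff of a root agent is at least $u$. Its open spare action is worth $sf(1)\le u$. If it settled, its home action is worth $u$, and its away action is worth at most $u$ because $\Gamma$ is stable. So it cannot improve.

*Gates.* By (7), a used open slot of a gate is worth at least its price. An unused open slot is worth at most its price, for one of two reasons:

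- If it is filled by a resource from b), that resource has load at most $J$. The slot is then worth at most $f^\star$, and (9) applies.
- Otherwise its resource has a pattern of used slots, possibly zero, that is below quota in this type. Then (8) applies.

It follows that the current action of a gate is worth at least its plan payoff. Consider a switch to an open action. After cancelling any slots shared with the current action, the gain is at most the price of the new action minus the plan payoff. This is nonpositive, since the gate could have reserved the new action.

It remains to consider a bundle received in Step 4. Its actions are worth at most $u$, because its former owner chose to settle. The home action $\alpha$ of $\Gamma$ has loads at most $J$, so (9) gives

$$u\le|\alpha|f^\star\le\sum_{\pi\in\alpha}p_{(0,\pi)}.$$

The right side is at most the partner's plan payoff. Hence the allocation is stable.

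**Step 6: conclusion.** Call the root agents that did not settle *diverted*, and the light agents *auxiliary*. There are $m=qM$ root agents. The set in part ii) of the theorem consists of the light resources and the resources from a). By (4), it has at most $\delta m$ elements, and there are at most $\delta m$ auxiliary agents.

In $\mathbf a'$, settled agents play away and diverted agents use their open spare action. An auxiliary agent in $A_{\sigma\gamma}$ has at least $d\beta^{\gamma+1}/2$ bundles of size one filled from $R_\sigma$. Let it spread unit weight evenly over them. Each resource then receives weight at most $2(h+1)/\beta\le1$. By Hall's theorem, the auxiliary agents can choose distinct single resources. Thus i)–iii) hold in the diagram.

Finally, apply Lemma 1. The lift multiplies all counts by one factor and preserves loads, worths and colors. It is an instance on which $\mathcal F$ assigns exactly the functions used above, so the stable allocation becomes an equilibrium.

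We have $\beta=O(k)$ and $|\Theta|=O(k)$. Both $M$ and the maximum degree $\Delta$ are $2^{O(k\log(k+1))}$. By (6), the number of agents is at most $2qM\Delta^{O(k)}=2^{O(k^2\log(k+1))}$. ∎

**Lemma 1.** Consider a diagram whose incidence multigraph has maximum degree at most $\Delta\ge3$. There is a simple diagram with the same number $\Delta^{O(k)}$ of copies of each agent, resource and bundle, in which:

i) copies have the colors of their originals;

ii) every allocation lifts to one in which copies have the loads of their originals;

iii) the $k$-view of a resource $r$ is $V(\chi_{2k}(r))$, for a map $V$ that depends only on $k$ and the templates.

*Proof.* The incidence multigraph joins each bundle to its owner and to the resource in each slot. It is bipartite, so it has a proper edge-labeling with $\Delta$ labels.

By Erdős and Sachs [16], there is a $\Delta$-regular graph of girth at least $8k+2$ on $\Delta^{O(k)}$ vertices. Let $H$ be its bipartite double cover, also properly edge-labeled with $\Delta$ labels.

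The lift has vertices $(v,y)$ with $y\in H$. For each edge $vv'$, join $(v,y)$ to $(v',y')$ whenever $yy'$ has the same label as $vv'$. Keep all templates and roles. Each copy has exactly one incidence for each incidence of its original. This gives i), and gives ii) when every agent copies its original's choice.

A cycle in the lift projects to a non-backtracking closed walk in $H$. So the lift has girth at least $8k+2$, and in particular it is simple.

The $k$-view of $r$ lies within $4k$ edges of $r$, where the incidence graph is a tree. This tree can be reconstructed from $\chi_{2k}(r)$. Indeed, $\chi_\ell(v)$ lists the bundles at $v$ and the colors $\chi_{\ell-1}$ of their members. At each such member, delete one entry for the incidence by which it was reached, and continue recursively. ∎

**Lemma 2.** In the skeleton, $\chi_h$ is constant on each cluster. It agrees on $A_\varnothing$ and $A_0$, and on $R_\varnothing$ and $R_0$. Exchanges and refilling in a disjoint union of skeletons preserve $\chi_h$ on all agents and resources.

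*Proof.* Constancy on clusters follows by induction from the regularity of links.

The second claim is a version of the indistinguishability argument of [11]. Call two words *$\ell$-close* if both have length at most $h+1-\ell$ and they can be written as $\omega\tau$ and $\omega'\tau$, where all letters of $\omega$ and $\omega'$ are at most $h-\ell$. We show by induction that $\ell$-close words give equal colors $\chi_\ell$, both for agent clusters and for resource clusters. The case $\ell=0$ is trivial.

Let two words be $(\ell+1)$-close. They are also $\ell$-close. It therefore suffices to show that they have links of the same ranks, and that links of equal rank lead to $\ell$-close words. The length condition is immediate. There are two cases.

- If $\tau$ is nonempty, the words have the same last letter and hence the same ranks. Following a given rank either appends the same letter to both words or removes their last letter. The prefixes $\omega,\omega'$ are unchanged.
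- If $\tau$ is empty, all letters are at most $h-\ell-1$, and each word has exactly one link of each rank $0,\dots,h$. A rank $\gamma\le h-\ell$ leads to two words whose letters are all at most $h-\ell$. A rank $\gamma>h-\ell$ appends $\gamma$ to both words, and $\gamma$ serves as the common suffix.

The words $\varnothing$ and $0$ are $h$-close, which proves the second claim.

For the last claim, merge $A_\varnothing$ with $A_0$, merge $R_\varnothing$ with $R_0$, and merge corresponding clusters across copies. In the skeleton, the colors $\chi_0,\dots,\chi_h$ are constant on merged clusters. Both operations preserve, for each agent, the number of its bundles of each template filled from each merged cluster. They also preserve, for each resource and position, the number of its bundles owned by each merged cluster. Induction on $\ell\le h$ shows that $\chi_\ell$ is unchanged. ∎

### E. Proof of Theorem 5

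**Part a): local computation of target loads.** Put $\Lambda=\lceil(4/\varepsilon)\ln(2n/\varepsilon)\rceil$. We use the random clustering of Miller, Peng and Xu [17].

Each agent $j$ draws an independent exponential variable of rate $\varepsilon/4$ and caps it at $\Lambda$, obtaining $Y_j$. The *center* of agent $i$ is the maximizer of $Y_j-\mathrm{dist}(i,j)$, if the maximizer is unique. Call $i$ *inner* if it and all its neighbors have the same center.

Without caps, memorylessness shows that the two largest values at $i$ differ by at most $2$ with probability at most $1-e^{-\varepsilon/2}\le\varepsilon/2$. If they differ by more, then $i$ is inner. Some cap is active with probability at most $\varepsilon/2$. So each agent is inner with probability at least $1-\varepsilon$.

The inner agents with a common center choose uniformly among the allocations that are optimal for them alone. Inner agents with different centers reach no common resource. Let $Z_r$ be the resulting load from all inner agents. Comparing with an optimal allocation restricted to the inner agents gives, in the two settings,

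$$\mathbb E\sum_rv_rw(Z_r)\ge(1-\varepsilon)\max W,\qquad\mathbb E\sum_rv_rc(Z_r)\le\min C.\tag{10}$$

The first inequality uses $w(j')\ge(j'/j)\,w(j)$ for $j'\le j$.

Let $x_{ir}$ be the probability that $i$ uses $r$, conditional on $i$ being inner, and put $x_r=\sum_ix_{ir}$. Then

$$(1-\varepsilon)x_r\le\mathbb EZ_r\le x_r.\tag{11}$$

An agent lies within distance $\Lambda$ of its center. So $x_{ir}$ depends only on the agents within distance $3\Lambda+1$ of $i$. The procedure treats all names alike, and hence $x_r$ is a deterministic function of the $(3\Lambda+2)$-view of $r$.

**Part b): utilities.** Let $\psi=w$ in case i) and $\psi=-c$ in case ii), so that $\psi$ is concave. Write $\psi'(j)=\psi(j+1)-\psi(j)$. Set $f_r=v_rF_{x_r}$, where

$$F_x(j+1)=\int_0^1\mathbb E\,\psi'\big(\mathrm{Bin}(j,\lambda)+\mathrm{Poi}((1-\lambda)x)\big)\,d\lambda .$$

This is the standard solution of the Poisson Stein equation [18]. It is nonincreasing in $j$. Differentiating $\mathbb E\,\psi(\mathrm{Bin}(j,\lambda)+\mathrm{Poi}((1-\lambda)x))$ in $\lambda$ and integrating over $[0,1]$ gives

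$$\psi(j)-\mathbb E\,\psi(\mathrm{Poi}(x))=jF_x(j)-xF_x(j+1).\tag{12}$$

Let $j_r$ be the loads at an equilibrium. Agent $i$ cannot gain by switching to a random action with marginals $x_{ir}$. Since $f_r$ is nonincreasing, that switch yields at least $\sum_rx_{ir}f_r(j_r+1)$. Summing over agents and using (12),

$$\sum_rv_r\psi(j_r)\ge\sum_rv_r\,\mathbb E\,\psi(\mathrm{Poi}(x_r)).\tag{13}$$

In case i), the right side of (13) is at least $\alpha_w\sum_rv_rw(x_r)$. By (11), Jensen's inequality and (10), this is at least $(1-\varepsilon)\alpha_w\max W$.

In case ii), let $\varphi(x)=\max\{x,x^{D+1}\}$, which is convex and agrees with $c$ on the nonnegative integers. The moment $\mathbb E\,\mathrm{Poi}(x)^{D+1}$ is a nonnegative combination of $x,\dots,x^{D+1}$ whose coefficients sum to $\mathsf B_{D+1}$. It is therefore at most $\mathsf B_{D+1}\varphi(x)$. By (11) and Jensen's inequality, $\varphi(x_r)\le(1-\varepsilon)^{-(D+1)}\mathbb E\,c(Z_r)$. The claim follows from (13) and (10). ∎

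## References

[1] D. Paccagnan, R. Chandan and J. R. Marden, "Utility design for distributed resource allocation – Part I: Characterizing and optimizing the exact price of anarchy," arXiv:1807.01333.

[2] D. Paccagnan and J. R. Marden, "Utility design for distributed resource allocation – Part II: Applications to submodular, covering, and supermodular problems," arXiv:1807.01343.

[3] M. Gairing, "Covering games: Approximation through non-cooperation," *WINE*, 2009.

[4] D. Paccagnan, R. Chandan, B. L. Ferguson and J. R. Marden, "Optimal taxes in atomic congestion games," arXiv:1911.09806.

[5] I. Caragiannis, C. Kaklamanis and P. Kanellopoulos, "Taxes for linear atomic congestion games," *ACM Trans. Algorithms*, 2010.

[6] V. Bilò and C. Vinci, "Dynamic taxes for polynomial congestion games," *ACM Trans. Econ. Comput.*, 2019.

[7] D. Paccagnan and M. Gairing, "In congestion games, taxes achieve optimal approximation," arXiv:2105.07480.

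[8] S. Barman, O. Fawzi and P. Fermé, "Tight approximation guarantees for concave coverage problems," arXiv:2010.00970.

[9] J. R. Marden, "The role of information in distributed resource allocation," *IEEE Trans. Control Netw. Syst.*, 2017.

[10] V. Singh, W. Wesley and P. N. Brown, "Optimal utility design with arbitrary information networks," arXiv:2501.17385.

[11] F. Kuhn, T. Moscibroda and R. Wattenhofer, "Local computation: Lower and upper bounds," *J. ACM*, 2016.

[12] C. Coupette and C. Lenzen, "A breezing proof of the KMW bound," arXiv:2002.06005.

[13] D. Angluin, "Local and global properties in networks of processors," *STOC*, 1980.

[14] J. Hirvonen, L. Schmid, K. Chatterjee and S. Schmid, "Classifying convergence complexity of Nash equilibria in graphical games using distributed computing theory," arXiv:2102.13457.

[15] R. W. Rosenthal, "A class of games possessing pure-strategy Nash equilibria," *Int. J. Game Theory*, 1973.

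[16] P. Erdős and H. Sachs, "Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl," *Wiss. Z. Univ. Halle*, 1963.

[17] G. L. Miller, R. Peng and S. C. Xu, "Parallel graph decompositions using random shifts," *SPAA*, 2013.

[18] A. D. Barbour, "Stein's method and Poisson process convergence," *J. Appl. Probab.*, 1988.
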